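\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\evensidemargin=\oddsidemargin
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Types and Finiteness of Anosov Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 22E25, 37D20; Secondary: 17B30, 11R27}

\begin{abstract}
We find all pairs $(n,m)$ for which a two-step Anosov Lie algebra of type $(n,m)$ exists, and we decide for each pair whether there are finitely many such algebras. We also show that there are exactly six pairs $(n,r)$, with $n\ge3$ and $r\ge2$, for which the $r$-step Anosov Lie algebras with $n$ generators are finite in number. Four of these cases were classified by Payne. We classify the other two.
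\end{abstract}

\keywords{Anosov automorphism, Anosov Lie algebra, nilmanifold, algebraic unit}
\maketitle

\section{Introduction}

\subsection{Anosov Lie algebras}
A hyperbolic automorphism of a simply connected nilpotent Lie group that preserves a lattice induces an Anosov diffeomorphism of the compact quotient. The groups for which this happens can be recognized from their Lie algebras. A real nilpotent Lie algebra is {\em Anosov} if one of its rational forms has an automorphism whose eigenvalues are algebraic units, none of modulus one. We count these real Lie algebras up to isomorphism. The {\em type} of an $r$-step algebra is the list $(n_1,\dots,n_r)$ of dimensions of the quotients of its lower central series, so $n_1$ is the number of generators.

Auslander and Scheuneman described Anosov Lie algebras as quotients of free nilpotent Lie algebras (\cite{AS}). Payne studied these quotients through the Galois group of the eigenvalues. She listed the two-step Anosov Lie algebras with $n_1=3,4,5$ (\cite[Theorem 1.1]{Pa}) and the three-step ones with $n_1=3$. All of her lists are finite.

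Other work has proceeded by total dimension. Lauret and Will settled dimensions up to eight (\cite{LW}). Mainkar and Will found the possible types in dimensions nine and ten, and an infinite family of type $(6,3)$ (\cite{MW9,MW10}). Mainkar studied dimension thirteen (\cite{Ma}). Many examples are constructed in \cite{Da,La,DM,MW,De}, and Der\'e and Witdouck characterized the Anosov rational forms of Lie algebras defined by graphs (\cite{DW}). As far as we know, the possible two-step types had not been determined for any $n_1\ge6$.

\subsection{Summary of results}
Our first theorem carries Payne's classification as far as a finite list can go.

\begin{thm}\label{main}
Let $n\ge3$ and $r\ge2$. There are only finitely many $r$-step Anosov Lie algebras with $n$ generators if and only if $(n,r)$ is one of
\[(3,2),\quad(4,2),\quad(5,2),\quad(3,3),\quad(7,2),\quad(3,4).\]
For $(n,r)=(7,2)$ there are exactly $39$, listed in Table \ref{seven-table}. For $(n,r)=(3,4)$ there are exactly $12$, listed in Theorem \ref{cubic}.
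\end{thm}

For two-step algebras we can treat each type separately, with any number of generators. A two-step Anosov Lie algebra of type $(n,m)$ necessarily has $2\le m\le\binom n2$.

\begin{thm}\label{types}
Let $2\le m\le\binom n2$. An Anosov Lie algebra of type $(n,m)$ exists if and only if $(n,m)$ is not one of the fifteen pairs
\begin{gather*}
(3,2),\quad(4,3),(4,5),\quad(5,2),(5,4),(5,7),(5,8),\\
(6,5),(6,7),(6,11),(6,13),\quad(8,7),(8,11),(8,17),(8,19).
\end{gather*}
One without an abelian factor exists if and only if, in addition, $(n,m)$ is not one of the seven pairs
\[(5,3),\quad(7,2),(7,3),(7,4),\quad(8,5),\quad(11,2),(11,4).\]
\end{thm}

\begin{thm}\label{finite}
Let $2\le m\le\binom n2$. There are only finitely many Anosov Lie algebras of type $(n,m)$ if and only if one of the following holds.
\begin{enumerate}
\item $m=2$ or $m\ge\binom n2-2$.
\item $n\le5$ or $n=7$.
\item $n=6$ and $3\nmid m$, or $n=8$ and $\gcd(m,6)=1$.
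\item $(n,m)$ is $(9,4)$, $(9,32)$, $(10,41)$ or $(11,50)$.
\end{enumerate}
In all other cases there are infinitely many with pairwise nonisomorphic complexifications.
\end{thm}

Theorem \ref{types} corrects a statement in the arXiv version of \cite{Ma}; see Remark \ref{thirteen}. Der\'e asked which types occur when $n_1=n_2=3$ (\cite{De}). Theorem \ref{cubic} answers this for four steps, and we leave the question open for more steps. We do not classify the algebras within an infinite type, nor their rational forms.

Section \ref{prelim} fixes notation and collects general facts. In Section \ref{galois} we use the Galois group to restrict the possible types. Section \ref{constructions} contains the constructions, including the infinite families. The classifications and finiteness results are in Section \ref{low}, and Section \ref{proofs} assembles the proofs of the three theorems.

\section{Preliminaries}\label{prelim}

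\subsection{Nilpotent Lie algebras}
We write $\g f_{n,r}$ for the free $r$-step nilpotent Lie algebra on $n$ generators, and $\g f_n=\g f_{n,2}$. A vector space $V$ and a subspace $R\subset\Lambda^2V$ define a Lie algebra $V\oplus W$, where $W=\Lambda^2V/R$ is central and $[x,y]$ is the class of $x\wedge y$. Every Lie algebra of step at most two has this form, and isomorphism classes correspond to $GL(V)$-orbits of subspaces $R$. The type is $(n,m)=(\dim V,\dim W)$. There is an abelian factor exactly when $V$ contains a nonzero central vector.

If $R$ is spanned by some of the vectors $e_i\wedge e_j$ for a basis $(e_i)$, we have a {\em graph algebra}. The edges of its graph are the remaining pairs $\{i,j\}$. The {\em join} $\g n'*\g n''$ of the algebras defined by $(V',R')$ and $(V'',R'')$ is defined by $(V'\oplus V'',R'\oplus R'')$. Its type is $(n'+n'',m'+m''+n'n'')$. Put
\[\g h=\g f_2\oplus\g f_2,\qquad\g k=\R^2*\R^2.\]
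The Anosov Lie algebras with four generators and step at most two are $\R^4,\g h,\g k,\g f_4$. Those with three generators are $\R^3,\g f_3$ (\cite{LW,Pa}).

The real points of a complex orbit form finitely many real orbits (\cite[Proposition 2.3]{BH}). So to prove finiteness it is enough to count complex isomorphism classes. To prove infinitude we use the following special case of a result of Richardson (\cite{Ri}).

\begin{lemma}\label{richardson}
Let $A\in GL_n(\C)$ be semisimple, with centralizer $Z(A)$. Let $O$ be an orbit of an algebraic action of $GL_n(\C)$. Then the fixed set $O^A$ is a finite union of $Z(A)$-orbits.
\end{lemma}

\begin{proof}
For $y\in O^A$, the surjection $\g{gl}_n\to T_yO$ is $A$-equivariant. As $A$ is semisimple, it maps the Lie algebra of $Z(A)$ onto $(T_yO)^A$, which contains $T_y(O^A)$. Hence each $Z(A)$-orbit is open in the variety $O^A$.
\end{proof}

\subsection{Anosov automorphisms}
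The automorphism in the definition may be replaced by its semisimple part. Let $V$ be an invariant complement to the derived algebra in the rational form. Let $A$ be the restriction to $V$, and $p_1$ its characteristic polynomial. The rational form is the quotient of the free $r$-step Lie algebra on $V$ by a rational $A$-invariant ideal. This ideal lies in the derived algebra and contains all eigenspaces for eigenvalues of modulus one. Conversely, if $A$ is semisimple and hyperbolic and its eigenvalues are units, every such quotient is Anosov (\cite{AS}).

When $r\le2$ the ideal is a subspace $R\subset\Lambda^2V$, and we call $(V,A,R)$ a {\em triple}. We allow $m=0$. Eigenvectors are always taken in the complexification.

When analyzing a given algebra, we replace $A$ by a power so that the group $\Gamma$ generated by its eigenvalues is torsion-free. We write $\Gamma$ additively, put $X=\Gamma\otimes\Q$, and call eigenvalues {\em weights}. The Galois group $G$ of $p_1$ acts on $X$. It fixes no nonzero vector, since the only rational units are $\pm1$. In particular, {\em every $G$-orbit has sum zero}. For $x\in X$, let $G_x$ be the stabilizer, $\deg x$ the size of the orbit $Gx$, and $\langle x\rangle$ its span.

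Each of $V$, $R$, $W$ is a direct sum of simple $\Q[A]$-modules. The weights of a simple module form one orbit and have multiplicity one. The weights of $V$ and $W$ are nonzero, so their degrees are at least two, and $R$ contains the zero weight space of $\Lambda^2V$. An orbit of size two has the form $\{\pm\lambda\}$ and consists of real eigenvalues. Following \cite{MW9}, the {\em splitting} of $V$ is the partition of $n$ given by the dimensions of its simple summands. We write $V_d$ for a simple summand of dimension $d$.

\subsection{Algebraic numbers}
Let $K$ be a number field of degree $d$. Multiplication by $\gamma\in K$ is diagonal in the basis $(e_i)$ of primitive idempotents of $K\otimes\C$, with the conjugates $\gamma_i$ as eigenvalues. The Galois group permutes the $e_i$. A subspace that is defined over $\overline\Q$ and is Galois stable is rational.

By Dirichlet's theorem, the vectors $l=(\log|\gamma_i|)$, for $\gamma$ a unit, form a lattice in the space of real vectors that have sum zero and have equal entries at complex conjugate embeddings. A lattice is not covered by finitely many proper subspaces. This has two consequences.
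\begin{itemize}
\item If $K$ is totally real, there is a unit with $\sum v_il_i\ne0$ for all nonconstant integer vectors $v$ up to any prescribed size. We call such a unit {\em generic}. In particular $\R^d$ is Anosov for $d\ge2$.
\item If $d\ge3$ and $K$ has a real embedding, there is a unit that is hyperbolic on both $K$ and $\Lambda^2K$. Indeed, no $l_i$ or $l_i+l_j$ vanishes at $(d-1,-1,\dots,-1)$.
\end{itemize}

\section{Actions of the Galois group}\label{galois}

\subsection{Degrees of weights}
The degree formula in Part (1) of the next lemma is the analogue for units of a theorem of Isaacs (\cite{Is}). Special cases of Parts (1)--(4) appear in \cite{Ma}, and Part (5) is an instance of Payne's full rank condition.

\begin{lemma}\label{degrees}
Let $x,y\in X$ be nonzero and let $p$ be a prime.
\begin{enumerate}
\item If $\deg x$ and $\deg y$ are coprime, then $\langle x\rangle$ and $\langle y\rangle$ have no simple constituent in common, and $\deg(x+y)=\deg x\deg y$.
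\item Suppose $x$ lies in a sum of modules $\langle z\rangle$, with each $\deg z$ a power of $p$. Then $p\mid\deg x$. If moreover $p=2$ and $\deg x=6$, then $-x\in Gx$.
\item If $\deg y=2$, then $\deg x$ and $\deg(x+y)$ have the same odd part.
\item If $\deg x=2p$, $y\in Gx$ and $y\ne\pm x$, then $p\mid\deg(x+y)$.
\item If $\deg x=p\ge3$, the only linear relations among the conjugates of $x$ are multiples of their sum. So the sums of two distinct conjugates are nonzero and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup that is transitive on $Gz$ fixes no nonzero vector of $\langle z\rangle$, because averaging over it sends each conjugate of $z$ to zero.

In Part (1), $G_x$ is transitive on $Gy$. On the other hand, $G_x$ fixes a nonzero vector in every nonzero quotient of $\langle x\rangle$. So there is no common constituent. Hence $G_{x+y}=G_x\cap G_y$, which has index $\deg x\deg y$.

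In Part (2), any Sylow $p$-subgroup $H$ is transitive on each $Gz$, so it fixes no nonzero vector of the sum. Thus $G_x$ contains no Sylow $p$-subgroup, and $p\mid\deg x$. If $p=2$ and $\deg x=6$, the $H$-orbits in $Gx$ have size two or four. One has size two, and its sum is fixed by $H$, hence zero. Therefore $Gx=-Gx$.

For Part (3), the group $G_x\cap G_y=G_{x+y}\cap G_y$ has index at most two in both $G_x$ and $G_{x+y}$.

In Part (4), the orbit of the pair $\{x,y\}$ is the edge set of a regular graph on $2p$ vertices, so its size is divisible by $p$. This size is $t\deg(x+y)$, where $t$ counts the pairs in the orbit that have sum $x+y$. Those pairs are disjoint, so $t\le p$. If $t=p$, summing over $Gx$ gives $p(x+y)=0$. Hence $t<p$ and $p\mid\deg(x+y)$.

In Part (5), some element of $G$ acts on $Gx$ as a $p$-cycle. The relations form a proper invariant subspace of $\Q^p$ containing $(1,\dots,1)$. The quotient of $\Q^p$ by that vector is irreducible under the $p$-cycle.
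\end{proof}

\begin{remark}
Part (2) applies in any step. If all irreducible factors of $p_1$ have degree a power of $p$, then $p$ divides every $n_i$. This extends \cite[Theorem 1.3]{Pa}.
\end{remark}

\begin{lemma}\label{partner}
Let $\alpha,\beta$ be weights of $V$ with $\mu=\alpha+\beta\ne0$. Suppose $d=\deg\alpha$ and $e=\deg\mu$ are coprime.
\begin{enumerate}
\item We have $n\ge d(e+1)$.
\item If $e\in\{2,4\}$ and $n\le11$, then $V$ is $V_3\oplus V_6$ or $V_3\oplus V_6\oplus V_2$. The sum of the weight spaces of $\Lambda^2V$ of degree prime to $3$ is then spanned by $\Lambda^2V_2$, if present, and six vectors $x_i\wedge y_i^\pm$. Here $(x_i)$ and $(y_i^\pm)$ are eigenbases of $V_3$ and $V_6$.
\item Only finitely many Lie algebras arise as in Part (2) with all weights of $R$, or all weights of $W$, of degree prime to $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{degrees}(1), $\beta=\mu-\alpha$ has degree $de>d$. This gives Part (1).

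In Part (2) we must therefore have $d=3$ and $e=2$. The weights of $V$ are the conjugates $\alpha_i$ of $\alpha$, the six weights $\pm\mu-\alpha_i$, and possibly a pair $\pm\lambda$. By Lemma \ref{degrees}(1), each weight of $\Lambda^2V$ has a well-defined component in $\langle\alpha\rangle$, which is fixed by the stabilizer of that weight. If the component is nonzero, the degree is divisible by $3$, by Lemma \ref{degrees}(2). It is zero only for $\alpha_i+(\pm\mu-\alpha_i)$ and $\lambda-\lambda$.

In Part (3), $R$ is determined by a subspace of each of the two three-dimensional spaces spanned by the $x_i\wedge y_i^+$ and by the $x_i\wedge y_i^-$. Rescaling the $y_i^\pm$ acts on these spaces by arbitrary diagonal matrices. This action has finitely many orbits on lines and on planes.
\end{proof}

\subsection{Restrictions on types}

\begin{proposition}\label{restrictions}
None of the fifteen pairs in Theorem \ref{types} is the type of a triple, and every triple of one of the other seven types has an abelian factor. Furthermore:
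\begin{enumerate}
\item If $n=6$ and $3\nmid m$, the splitting is $4+2$ or $2+2+2$.
\item If $n=8$ and $\gcd(m,6)=1$, the splitting is $5+3$.
\end{enumerate}
\end{proposition}

\begin{proof}
A prime that divides the degree of every nonzero weight of $\Lambda^2V$ divides $m$. By Lemma \ref{degrees}(2), this holds for the prime $p$ when all parts of the splitting are powers of $p$. By Lemma \ref{degrees}(4), it holds for $3$ when the splitting is $6$. By Lemma \ref{degrees}(3), it then holds for $3$ when the splitting is $6+2$ or $3+3+2$.

For $n\in\{3,4,5,6,8\}$, only the splittings $3+2$ and $5+3$ remain. By Lemma \ref{degrees}(1), the module $V_3\wedge V_2$ or $V_5\wedge V_3$ is simple. So $m$ lies in $\{0,3\}+\{0,6\}$ or in $\{0,5,10\}+\{0,3\}+\{0,15\}$, respectively. This excludes the fifteen pairs and proves (1) and (2). It also shows that $V_2$ is central in type $(5,3)$ and that $V_3$ is central in type $(8,5)$.

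Now suppose there is no abelian factor. For every weight $\alpha$ of $V$ there is then a weight $\beta$ of $V$ such that $\alpha+\beta$ is a weight of $W$. In type $(7,3)$ we can choose $\alpha$ of degree $d\ge2$ prime to $3$, and Lemma \ref{partner}(1) gives $7\ge4d$, which is false. If $m\in\{2,4\}$ and $n\in\{7,11\}$, choose $\alpha$ of odd degree. The weights of $W$ have degree $2$ or $4$. By Lemma \ref{partner}(2), $n=11$ and $V_2$ is central, a contradiction.
\end{proof}

\section{Constructions of Anosov Lie algebras}\label{constructions}

\subsection{Sums and joins}

\begin{definition}
A {\em family} is an infinite sequence of triples $(V,A,R_j)$, with the same $V$, $A$ and type, in which no two $R_j$ are equivalent under the centralizer $Z(A)\subset GL(V\otimes\C)$.
\end{definition}

By Lemma \ref{richardson}, a family yields infinitely many complex isomorphism classes.

\begin{lemma}\label{join}
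Let $(V',A',R')$ and $(V'',A'',R'')$ be triples, and let $Y\subset V'$ be rational and invariant. After either one of $A'$, $A''$ is replaced by a high power,
\[\bigl(V'\oplus V'',\ A'\oplus A'',\ R'\oplus R''\oplus(Y\wedge V'')\bigr)\]
is a triple. If one of the given triples runs through a family, with $Y$ fixed, so does the new one.
\end{lemma}

\begin{proof}
Taking a high power ensures that no eigenvalue of $A'$ has modulus equal or reciprocal to that of an eigenvalue of $A''$. So $A'\oplus A''$ is hyperbolic on $V'\wedge V''$, and its centralizer is $Z(A')\times Z(A'')$. Given a family, take the power in the other factor.
\end{proof}

The case $Y=V'$ is the direct sum. The case $Y=0$ is the join, which never has an abelian factor.

We need one intermediate case. Let $\gamma$ be a generic unit in a real quadratic field $E$. A triple for $\g h$ is given by
\begin{equation}\label{h}
V'=E\oplus E,\quad W'=E,\quad[(x,0),(0,y)]=xy,\quad A'=\gamma\oplus\gamma^{-2},
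\end{equation}
with both summands abelian. Taking $Y=E\oplus0$ gives an algebra $\g h\circ\g n''$ of type $(4+n'',\,2+m''+2n'')$. In terms of graphs, one endpoint of each edge of $\g h$ is joined to all vertices of $\g n''$.

\subsection{Circulant graphs}
Let $\g c_p$ be the real graph algebra of the $p$-cycle, and $\g d_7$ that of the complement of the $7$-cycle. Let $\g c_p'$ and $\g d_7'$ be the real forms of their complexifications in which conjugation permutes the basis by a reflection. The next lemma is known; compare \cite{Da,Pa,DW}.

\begin{lemma}\label{circulant}
For $d\ge3$, the algebra of any graph on $\Z/d$ that is invariant under translation is Anosov. So are $\g c_5'$, $\g c_7'$ and $\g d_7'$.
\end{lemma}

\begin{proof}
Let $V$ be a totally real cyclic field of degree $d$, and let $A$ be a unit that is hyperbolic on $V$ and $\Lambda^2V$. The vectors $e_i\wedge e_j$ belonging to the non-edges span a Galois stable subspace $R$. For the primed algebras, take instead a subfield of degree $5$ or $7$ in the Hilbert class field of $\Q(\sqrt{-47})$ or $\Q(\sqrt{-71})$. The Galois group is then dihedral, and complex conjugation is a reflection.
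\end{proof}

This gives all $\g f_n$ with $n\ge3$, and algebras without abelian factor of types $(4,2)$, $(4,4)$, $(5,5)$ and $(6,3k)$ for $1\le k\le5$.

\subsection{Trace forms}
The next construction extends examples of Mainkar and Will (\cite{MW}), who have the case $a=b=1$ and the type $(9,4)$.

\begin{lemma}\label{trace}
There are Anosov Lie algebras without abelian factor of the following types: $(6,4)$ and $(9,4)$; $(n,2)$ for $n\in\{4,6,8,9,10\}$ or $n\ge12$; and $(n,3)$ for $n\in\{3,6\}$ or $n\ge8$.
\end{lemma}

\begin{proof}
Let $E$ and $F$ be totally real fields of degrees $e,f\ge2$, with generic units $\gamma$ and $\lambda$ of norm one. After either unit is replaced by a high power, $\gamma\otimes\lambda$ is hyperbolic on the algebra $L=E\otimes F$. Choose nonzero subspaces $U\subset F$ and $U'\subset E$, of dimensions $a$ and $b$, and put
\[L_1=E\otimes U,\qquad L_2=U'\otimes F,\qquad L_3=L.\]
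Let $A$ act on these spaces by $\gamma\otimes1$, $1\otimes\lambda$ and $(\gamma\otimes\lambda)^{-1}$. The trilinear form $\operatorname{Tr}_{L/\Q}(x_1x_2x_3)$ on $L_1\times L_2\times L_3$ is invariant. Since $L_iL_j$ spans $L$ whenever $i\ne j$, the form is nondegenerate in each variable. So for $\{i,j,k\}=\{1,2,3\}$ it defines a bracket $L_i\times L_j\to L_k^*$. This gives a triple with $V=L_i\oplus L_j$, $W=L_k^*$ and no abelian factor.

The three dimensions are $ea$, $fb$ and $ef$. Take $b=1$ and $a=1,2$. For $(e,f)=(2,2)$ and $k=1$ we get $(6,2)$ and $(6,4)$. For $(e,f)=(2,3)$ we get $(9,2)$ and $(9,4)$ when $k=1$, and $(8,3)$ and $(10,3)$ when $k=2$.

If two triples have isomorphic modules $W$, we may form their direct sum and identify the two copies of $W$. This creates no abelian factor. Keeping $\gamma$ fixed, the triples of types $(6,2)$ and $(9,2)$ and the triple \eqref{h} all have the conjugates of $\gamma^{-1}$ as eigenvalues on $W$. So $(n,2)$ occurs for every $n$ in the semigroup generated by $4,6,9$. Keeping $\lambda$ fixed, the triples of types $(8,3)$ and $(10,3)$ and the triple $(F,\lambda,0)$ all have the conjugates of $\lambda^{-1}$ as eigenvalues on $W$. So $(n,3)$ occurs for every $n$ in the semigroup generated by $3,8,10$.
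\end{proof}

\begin{remark}\label{thirteen}
With $(e,f,a,b)=(2,3,2,1)$, the choices $k=2$ and $k=3$ give thirteen-dimensional algebras of types $(10,3)$ and $(7,6)$. Theorem 1 in the arXiv version of \cite{Ma} allows only the type $(9,4)$ in this dimension, in the absence of abelian factors. The proof there concludes that some combination of two eigenvectors with equal eigenvalues is central. In our examples, three other eigenvectors each commute with such a combination, but the three combinations are different.
\end{remark}

\subsection{Infinite families}
Let $I_n$ be the set of $m$ for which a family of type $(n,m)$ exists. The first infinite collection of type $(6,3)$ is due to Mainkar and Will (\cite{MW9}).

\begin{proposition}\label{families}
The set $I_6$ contains $3,6,9,12$. The set $I_8$ contains all even $m$ with $4\le m\le24$. The set $I_9$ contains all $m$ with $3\le m\le33$ other than $4$ and $32$.
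\end{proposition}

\begin{proof}
Let $K$ be a totally real cyclic field of degree $d\in\{3,4\}$, with generic unit $\gamma$ and idempotents $e_i$, $i\in\Z/d$. Let $U=\Q^2$, let $\omega\in U\otimes U$ be a nonzero skew tensor, and let $B\in SL_2(\Z)$ be hyperbolic. Put $U_i=\C e_i\otimes U$ and $P=\bigoplus_iU_i\wedge U_{i+1}$. Each summand of $P$ is a copy of $U\otimes U\otimes\C$.

For $j\ge1$, let $S_j\subset U\otimes U$ be the line spanned by $(1\otimes B^j)\omega$. Let $S_j^\perp$ be its orthogonal complement for the tensor square of the determinant form. For $S=S_j$ or $S_j^\perp$, the $d$ copies of $S$ span a rational subspace $R(S)\subset P$. Its codimension in $P$ is $3d$ or $d$, respectively.

Suppose $(g_i)\in\prod GL(U_i)$ carries $R(S_j)$ to $R(S_k)$, or equivalently $R(S_j^\perp)$ to $R(S_k^\perp)$. Since
\[(g_i\otimes g_{i+1})(1\otimes B^j)\omega=\det g_i\cdot(1\otimes g_{i+1}B^jg_i^{-1})\omega,\]
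each $g_{i+1}B^jg_i^{-1}$ is a multiple of $B^k$. Multiplying around the cycle, we find that $B^{jd}$ and $B^{kd}$ are conjugate in $PGL_2(\C)$. Hence $j=k$.

We use three choices of $(V,A)$. In the third, $B$ is taken with sufficiently large trace.
\[
\begin{array}{c|c|c|c|l}
n&d&V&A&\text{summands of }Q\\ \hline
6&3&K\otimes U&\gamma\otimes1&3\\
8&4&K\otimes U&\gamma\otimes1&4,2,2,2,2\\
9&3&(K\otimes U)\oplus K&(\gamma\otimes B)\oplus\gamma^{-1}&3,3,6,6,2,2,2
\end{array}
\]
In each case $A$ is hyperbolic on $V$ and $\Lambda^2V$ and preserves $R(S)$, and $Z(A)$ preserves every $U_i$. We have $\Lambda^2V=P\oplus Q$, where $Q$ is a direct sum of rational invariant subspaces of the dimensions shown. The first of these is $\bigoplus\Lambda^2U_i$. For $n=8$, the others split $(U_0\wedge U_2)\oplus(U_1\wedge U_3)$, whose weights have degree two. For $n=9$, they come from $\Lambda^2K$ and from the spaces $\bigoplus_ie_i\wedge U_{i+k}$, $k\in\Z/3$. The space with $k=0$ splits further, since $A$ acts on it as three copies of $B$.

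Let $Q'$ be the sum of a fixed selection of these summands. Then the subspaces $R(S_j)\oplus Q'$ form a family, and so do the subspaces $R(S_j^\perp)\oplus Q'$. The resulting values of $m$ are
\[\{3,9\}+\{0,3\},\qquad\{4,12\}+\{0,2,\dots,12\},\qquad\{3,6,\dots,27\}+\{0,2,4,6\},\]
as claimed.
\end{proof}

\begin{proposition}\label{higher}
If $n\ge4$ and $r\ge3$, or if $n=3$ and $r\ge5$, there are infinitely many $r$-step Anosov Lie algebras with $n$ generators.
\end{proposition}

\begin{proof}
Let $V$ be a totally real cyclic field of degree $n$, let $A$ be a generic unit, and grade $\g f_{n,r}$ by multidegree in the idempotents $e_i$. Let $\delta$ be the multidegree of $e_0e_1e_2$ if $n\ge4$, and of $e_0^3e_1^2$ if $n=3$. The component of multidegree $\delta$ has dimension two. Let $b,b'$ be a basis of it consisting of Lie monomials.

For $t\in\Q$, let $\g i_t$ be the ideal generated by the cyclic shifts of $b+tb'$ and by all components whose multidegree is a multiple of $(1,\dots,1)$. It is rational and invariant, and $A$ is hyperbolic on the quotient. The quotient has step $r$, because $(\ad e_0)^{r-1}e_1\notin\g i_t$.

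The $n$ shifts of $\delta$ are distinct, and $\delta$ omits a letter. So the $\delta$-component of $\g i_t$ is the line through $b+tb'$, and the ideals $\g i_t$ are distinct. Each is fixed by $Z(A)$, which is the diagonal group. By Lemma \ref{richardson}, they meet infinitely many orbits of $GL_n(\C)$. Homogeneous ideals in different orbits have nonisomorphic quotients.
\end{proof}

\section{Anosov automorphisms in low dimensions}\label{low}

\subsection{When $p_1$ is a cubic}
Let $x_1,x_2,x_3$ generate $\g f_{3,4}$, and let $J$ be the plane of multidegree $(1,1,1)$. Let $\g m$ be the quotient by the ideal that $J$ generates. For $\{i,j,k\}=\{1,2,3\}$, define elements of $\g m$ by
\[u_{ij}=[x_i,[x_i,x_j]],\quad v_{ij}=[x_i,u_{ij}],\quad w_{ij}=[x_j,u_{ij}],\quad t_{ij}=[x_k,u_{ij}].\]
The Jacobi identity gives $w_{ji}=-w_{ij}$ and $t_{ij}=[[x_i,x_j],[x_i,x_k]]=-t_{ik}$. The multidegree $(2,1,1)$ has dimension three in $\g f_{3,4}$, and $[x_1,J]$ has dimension two, so $t_{ij}\ne0$. Thus the fourth step of $\g m$ has a basis made of four sets of three elements,
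\[\mathsf v=\{v_{i,i+1}\},\quad\mathsf v'=\{v_{i+1,i}\},\quad\mathsf w=\{w_{i,i+1}\},\quad\mathsf t=\{t_{i,i+1}\},\]
with indices taken modulo $3$.

\begin{thm}\label{cubic}
There are exactly twelve four-step Anosov Lie algebras with three generators. One is the quotient of $\g m$ by the ideal generated by the $u_{i+1,i}$, of type $(3,3,3,3)$. The other eleven are the quotients of $\g m$ by subspaces of the fourth step in which exactly the following sets survive:
\[
\begin{array}{ll@{\qquad}ll}
(3,3,6,3):&\mathsf v,\ \mathsf w,\ \mathsf t;&(3,3,6,6):&\mathsf{vv'},\ \mathsf{vw},\ \mathsf{vt},\ \mathsf{wt};\\
(3,3,6,9):&\mathsf{vv'w},\ \mathsf{vv't},\ \mathsf{vwt};&(3,3,6,12):&\mathsf{vv'wt}.
\end{array}
\]
\end{thm}

The existence of type $(3,3,3,3)$ was proved by Der\'e (\cite{De}).

\begin{proof}
The splitting is $3$. Take the $x_i$ to be eigenvectors. The plane $J$ has weight zero, so the algebra is a quotient of $\g m$. By Lemma \ref{degrees}(5), the vectors $[x_i,x_j]$ with $i<j$, the $u_{ij}$, and the twelve vectors above have distinct weights. So the kernel is spanned by some of them, and it is stable under cyclic permutation of the indices.

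Some $u_{ij}$ survives. If $p_1$ had a nonreal root $\alpha$, then $G=S_3$ and all the $u_{ij}$ would survive. One of them would have eigenvalue $\alpha/\bar\alpha$, of modulus one. Hence the $x_i$ may be taken real.

If only three of the $u_{ij}$ survive, we may renumber so that these are the $u_{i,i+1}$. Then $\mathsf v'$, $\mathsf w$ and $\mathsf t$ lie in the kernel, and we have the first algebra. Otherwise a nonempty union of the four sets survives. Interchanging two generators interchanges $\mathsf v$ and $\mathsf v'$, which leaves the eleven cases listed. A generic unit in a cyclic cubic field shows that all twelve algebras are Anosov.

An isomorphism between two of the eleven induces some $g\in GL(V)$ that carries one defining ideal to the other, and so preserves $J$. The third step of $\g f_{3,4}$ is $\g{sl}(V)\otimes\Lambda^3V$, with $J$ corresponding to the diagonal matrices. So $g$ is a monomial matrix, and the two cases coincide.
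\end{proof}

\subsection{When $p_1$ is a sextic}

\begin{proposition}\label{sextic}
Only finitely many Lie algebras come from triples with splitting $4+2$ or $2+2+2$.
\end{proposition}

\begin{proof}
First suppose that the six weights are distinct, with eigenvectors $e_i$. Two vectors $e_i\wedge e_j$ and $e_k\wedge e_l$ of the same nonzero weight have disjoint indices. There cannot be three such vectors, since the six weights sum to zero. Call such a pair a {\em coincidence}. Apart from finitely many choices, $R$ is given by a line in some of the planes spanned by coincidences. The diagonal group acts on the slope of such a line by the character $\epsilon_i+\epsilon_j-\epsilon_k-\epsilon_l$. So it suffices to show that these characters are linearly independent.

For the splitting $4+2$, let the weights be $\alpha_1,\dots,\alpha_4,\pm\lambda$. A coincidence must involve $\lambda$ or $-\lambda$, since $\sum\alpha_i=0$. A relation $\alpha_i+\alpha_j=\alpha_k\pm\lambda$ would give $2\alpha_k+\alpha_l=\mp\lambda$. Choose a $G$-invariant inner product on $X$, and project onto the orthogonal complement of the subspace fixed by the normal subgroup $G_\lambda$. The images of $\alpha_k$ and $\alpha_l$ have equal length, so both vanish. Then $\deg\alpha_k\le2$, which is false. Thus every coincidence has the form $\alpha_i+\lambda=\alpha_j-\lambda$. The pairs $\{i,j\}$ of this kind form a forest, so the characters are independent.

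For the splitting $2+2+2$, apply a linear functional $X\to\R$ that is injective on the weights of $V$ and $\Lambda^2V$. We may then regard the weights of $V$ as real numbers $\pm a,\pm b,\pm c$, with $0<a<b<c$. The possible coincidences of positive weight are
\[b-a=c-b,\qquad a+b=c-a,\qquad a+b=c-b.\]
The third excludes the other two, and each is accompanied by its negative. Put $s_a=\epsilon_a+\epsilon_{-a}$ and $d_a=\epsilon_a-\epsilon_{-a}$, and likewise for $b,c$. The three pairs of characters span the planes with bases
\begin{gather*}
\{s_a-s_c,\ d_a-2d_b+d_c\},\qquad\{s_b-s_c,\ 2d_a+d_b-d_c\},\\
\{s_a-s_c,\ d_a+2d_b-d_c\}.
\end{gather*}
The first two planes are independent, as required.

It remains to treat repeated weights, which occur only for $2+2+2$. Suppose that $\pm a$ have two-dimensional weight spaces $U_\pm$, and that $\pm c$ have eigenvectors $x_\pm$, where $a\ne c$ are positive. The nonzero weight spaces of $\Lambda^2V$ are $\Lambda^2U_\pm$, $x_\pm\wedge U_\pm$ and $x_\pm\wedge U_\mp$, except that the first and third merge when $c=3a$. A line or plane in $\Lambda^2U_\pm\oplus(x_\pm\wedge U_\mp)$ is given by a scalar together with a vector or covector of $U_\mp$. So $R$ singles out at most two lines in each of $U_+$ and $U_-$. In bases adapted to these lines, at most one parameter remains for each sign. It is removed by rescaling $x_\pm$.

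Finally, if $\pm a$ have three-dimensional weight spaces $U_\pm$, then $R$ is given by subspaces of $\Lambda^2U_\pm$. The group $GL(U_\pm)$ is transitive on those of each dimension.
\end{proof}

\subsection{When $p_1$ has degree seven}

\begin{definition}\label{e-def}
Let $C$ be one of the real algebras $\R^3$ and $\R\times\C$, and let $C^0$ be its plane of trace zero. On $V=C\oplus C^0\oplus C^0$, define a bracket with values in $C\oplus C$ by
\[[(x,u,v),(x',u',v')]=(xu'-x'u,\ xv'-x'v).\]
Let $\varepsilon,\delta\in\{0,1\}$. If $\varepsilon=1$, append the components $u\wedge u'$ and $v\wedge v'$. If $\delta=1$, append the component $x\wedge x'$. The result has type $(7,6+s)$, where $s=2\varepsilon+3\delta$. We denote it by $\g e_s$ if $C=\R^3$, and by $\g e_s'$ if $C=\R\times\C$.
\end{definition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|l||c|l|}\hline
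$m$&Lie algebras&$m$&Lie algebras\\ \hline\hline
2&$\g h\oplus\R^3$&12&$\R^4*\R^3$\\ \hline
3&$\R^4\oplus\g f_3$&13&$\R^2*(\R^2\oplus\g f_3)$\\ \hline
4&$\g k\oplus\R^3$&14&$\g h*\R^3,\ \g d_7,\ \g d_7'$\\ \hline
5&$\g h\oplus\g f_3,\ \g c_5\oplus\R^2,\ \g c_5'\oplus\R^2$&15&$\R^4*\g f_3,\ \g c_5*\R^2,\ \g c_5'*\R^2$\\ \hline
6&$\g f_4\oplus\R^3,\ (\R^2*\R^3)\oplus\R^2,\ \g e_0,\ \g e_0'$&16&$\g k*\R^3$\\ \hline
7&$\g k\oplus\g f_3,\ \g c_7,\ \g c_7'$&17&$\g h*\g f_3$\\ \hline
8&$\g h\circ\R^3,\ \g e_2,\ \g e_2'$&18&$\g f_4*\R^3$\\ \hline
9&$\g f_4\oplus\g f_3,\ (\R^2*\g f_3)\oplus\R^2,\ \g e_3,\ \g e_3'$&19&$\g k*\g f_3$\\ \hline
10&$\g f_5\oplus\R^2,\ \R^5*\R^2$&20&$\g f_5*\R^2$\\ \hline
11&$\g h\circ\g f_3,\ \g e_5,\ \g e_5'$&21&$\g f_7$\\ \hline
\end{tabular}
\bigskip
\caption{The Anosov Lie algebras of type $(7,m)$}\label{seven-table}
\end{table}

\begin{thm}\label{seven}
The two-step Anosov Lie algebras with seven generators are the $39$ algebras in Table \ref{seven-table}, and no two of these are isomorphic.
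\end{thm}

\begin{proof}
We first check that the entries are Anosov. Except for $\g e_s$ and $\g e_s'$, this follows from Lemmas \ref{join} and \ref{circulant}. For those, take a cubic field $K$ with $K\otimes\R=C$, its trace zero plane $K^0$, and a real quadratic field $E$. The space $V=K\oplus(K^0\otimes E)$ carries a rational form of the bracket, with values in $K\otimes E$ and, if required, in $\Lambda^2K^0\otimes E$ and $\Lambda^2K$. Let $A=\gamma\oplus(1\otimes\lambda)$, where $\gamma$ is a unit that is hyperbolic on $K$ and $\Lambda^2K$, and $\lambda$ is a high power of a generic unit of $E$. Then $A$ defines a hyperbolic automorphism.

Next we show that the list is complete. Consider a simple module $V_p$ with $p=5$ or $7$. By Lemma \ref{degrees}(5), the weights of $\Lambda^2V_p$ are distinct. So a rational invariant subspace defines a graph that is invariant under $G$, and hence under a $p$-cycle. Such a graph is empty, complete, a $p$-cycle, or the complement of a $7$-cycle. In the last two cases its automorphism group is dihedral, so complex conjugation acts trivially or as a reflection. We may choose eigenvectors that are permuted by conjugation. The algebra is therefore $\R^p$, $\g f_p$, $\g c_p$, $\g c_p'$, $\g d_7$ or $\g d_7'$. This settles the splitting $7$.

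For the other splittings, write $V=V'\oplus V''$ with dimensions $5+2$ or $4+3$. By Lemma \ref{degrees}(1) and (5), the spaces $\Lambda^2V'$, $\Lambda^2V''$ and $V'\wedge V''$ have no weight in common. So $R=R'\oplus R''\oplus R'''$ accordingly. If $R'''$ is zero or all of $V'\wedge V''$, the algebra is a join or a direct sum of known algebras, and it appears in the table. This always happens for the splittings $5+2$ and $4+3$, where $V'\wedge V''$ is simple.

There remains the splitting $2+2+3$ with $\dim R'''=6$. Let $\g t\in\{\R^3,\g f_3\}$ be the algebra defined by $(V'',R'')$. Let $x_1,x_2,x_3$ be eigenvectors of $V''$, and let $\pm a,\pm b$ be the weights of $V'$.

If these four weights are distinct, then $R'''=Y\wedge V''$, where $Y$ is one of the two simple summands of $V'$. The set of weights $\pm a\pm b$ that survive is stable under negation. So the graph of $(V',R')$ is empty, a matching between the two summands, or complete bipartite. The algebra is
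\begin{equation}\label{three}
(\R^2*\g t)\oplus\R^2,\qquad\g h\circ\g t\qquad\text{or}\qquad\R^2*(\R^2\oplus\g t).
\end{equation}

Otherwise $V'$ is the sum of two real planes $U_\pm$, of weights $\pm a$. Then $R'$ is $U_+\wedge U_-$ or $\Lambda^2V'$, and $R'''=\bigoplus\ell_i^\pm\wedge x_i$ for certain complex lines $\ell_i^\pm$ in $U_\pm$. The group $G_a$ is transitive on the indices $i$, and its other coset interchanges $U_+$ and $U_-$. So the three lines are all equal for both signs, or all distinct for both signs.

If they are equal, then $R'''=Y\wedge V''$ for a rational invariant plane $Y$, and we again get \eqref{three}. If they are distinct, complex conjugation permutes them as it permutes the $x_i$. The group $GL_2(\R)$ is transitive on ordered triples of distinct real lines. It is also transitive on triples consisting of a real line and two conjugate nonreal lines. So the algebra depends only on $\dim R'$, on $\g t$, and on whether the eigenvalues on $V''$ are real. It is $\g e_s$ or $\g e_s'$.

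Finally we distinguish the entries in each row. The dimension of a maximal abelian factor is an invariant. After removing that factor, let $\Sigma$ be the set of nonzero complex vectors $y\in V$ for which $\ad y$ has least rank. If $V$ is a direct sum whose summands can be rescaled independently by automorphisms, then by semicontinuity, deleting components of $y$ does not increase the rank.

In a graph algebra, the least rank is therefore the least degree of a vertex. Two vertices $i,j$ occur together in a vector of $\Sigma$ only if they have least degree and the same neighbors outside $\{i,j\}$. In that case $\Sigma$ contains the plane they span. For the entries built from $\g c_p,\g c_p',\g d_7,\g d_7'$, it follows that $\Sigma$ consists of five or seven lines. All of these are real in the unprimed case, and only one is real in the primed case. For the other entries in rows $5$, $7$, $14$ and $15$, the set $\Sigma$ contains a plane.

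For $\g e_s$ and $\g e_s'$, identify $C\otimes\C$ with $\C^3$. The ranks of $(x,0,0)\ne0$ and of $(0,u,v)$ are
\[2\min(|\supp x|,2)+2\delta\qquad\text{and}\qquad|\supp u\cup\supp v|+\varepsilon\nu,\]
where $\nu$ is the number of nonzero vectors among $u,v$. The two minima agree only when $s=0$, and in that case a vector with $x\ne0$ and $(u,v)\ne0$ has rank at least three. So for $s=0,2,3,5$, the set $\Sigma$ consists respectively of three lines and three planes, three lines, three planes, and six lines. Conjugation fixes every component for $\g e_s$, but not for $\g e_s'$.

These eight algebras have no abelian factor and have least rank at least two. The algebras $\g h\circ\g t$ have least rank one, and for $\g f_4\oplus\g f_3$ the set $\Sigma$ is a three-dimensional subspace. The remaining entries in rows $6$, $9$ and $10$ are distinguished by their abelian factors.
\end{proof}

\subsection{When $R$ or $W$ is small}

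\begin{proposition}\label{pencil}
For each $n$, only finitely many Lie algebras come from triples with $\dim W=2$ or $\dim R\le2$.
\end{proposition}

\begin{proof}
A single skew form is determined by its rank. If $R$ has only the weight zero, then it is the whole zero weight space, and we have a graph algebra. Otherwise $W^*\subset\Lambda^2V^*$ or $R\subset\Lambda^2V$ is a pencil of skew forms with weights $\pm\mu\ne0$.

By Kronecker's classification, a complex skew pencil is determined up to congruence by its minimal indices and its elementary divisors (\cite{Th}). The latter are supported at the finitely many points of the projective line where the rank drops. This finite set is invariant under $A$, so it is contained in the two fixed points. In a basis of eigenvectors for the pencil, there are thus finitely many possibilities for the invariants.
\end{proof}

\begin{proposition}\label{sporadic}
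Conditions (1)--(4) of Theorem \ref{finite} each imply finiteness.
\end{proposition}

\begin{proof}
Condition (1) is covered by Proposition \ref{pencil}, and Condition (2) by \cite[Theorem 1.1]{Pa} and Theorem \ref{seven}. For Condition (3), use Proposition \ref{restrictions}. If $n=6$, Proposition \ref{sextic} applies. If $n=8$, the splitting is $5+3$. The weights of $\Lambda^2V$ are then distinct by Lemma \ref{degrees}(1) and (5), so the complexification is a graph algebra.

Consider type $(9,4)$. The central vectors of $V$ form a rational invariant subspace, which cannot be a line. If it is nonzero, we are reduced to a type $(n',4)$ with $n'\le7$, which has been treated. If it is zero, choose a weight $\alpha$ of odd degree and a weight $\beta$ such that $\alpha+\beta$ is a weight of $W$. Then Lemma \ref{partner}(3) applies.

In the other three types, $n=9,10,11$ and $\rho=\dim R=4,4,5$, respectively. Let $V'$ be the smallest subspace with $R\subset\Lambda^2V'$. It is rational and invariant. An invariant complement cannot have dimension one. Nor can it have dimension two, since its exterior square would have weight zero without lying in $R$. So if $V'\ne V$, the algebra is determined by a triple $(V',A,R)$ with at most $n-3$ generators. Its type satisfies Condition (2), or it is $(6,11)$, $(6,10)$ or $(8,23)$. All of these have been treated.

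We may therefore assume $V'=V$. Then every weight $\alpha$ of $V$ has a {\em partner}, that is, a weight $\beta$ of $V$ such that $\alpha+\beta$ is a weight of $R$.

Call $\alpha$ {\em paired} if $-\alpha$ is a weight of $V$. Every weight of degree two is paired. Let $z$ be the dimension of the zero weight space of $\Lambda^2V$. It is the sum, over pairs $\pm\alpha$, of the products of the two multiplicities. If $z=\rho$, we have a graph algebra, so assume $z\le\rho-2$. A paired weight of degree $d$ forces $z\ge d/2$, and $z\ge d$ if $d$ is odd. If $z\le2$, all paired weights have multiplicity one: a pair with multiplicities one and two would be the only pair, and hence a single orbit. We now consider the degrees of the nonzero weights of $R$.

{\em Degree five.} Then $n=11$ and $z=0$. Some weight of $V$ has degree $d\ge2$ prime to $5$. Lemma \ref{partner}(1) gives $11\ge6d$, which is false.

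{\em Degree three only.} Then $z=\rho-3$, and the unpaired weight spaces have total dimension $n-2z\in\{7,8\}$. So some unpaired weight has degree $d\ge4$ prime to $3$. Lemma \ref{partner}(1) gives $n\ge4d$, which is false.

{\em Degrees three and two.} Then $n=11$ and $z=0$. No weight of $V$ has degree two, and by Lemma \ref{partner}(1) none has degree prime to $6$. So the splitting is $3+8$ or $3+4+4$. Write $V=V_3\oplus V''$. The weights of $V_3\wedge V''$ have degree at least $12$, and those of $\Lambda^2V''$ have even degree. Hence $R=\Lambda^2V_3\oplus R''$, with $R''\subset\Lambda^2V''$ of dimension two. Proposition \ref{pencil} applies.

{\em Degrees two or four only.} If $V$ has an unpaired weight of odd degree, Lemma \ref{partner}(3) applies. If $V$ has a paired weight of odd degree, then that degree is $3$, $z=3$ and $n=11$. The remaining five dimensions then carry an unpaired weight of degree five, and we are in the previous case.

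So suppose all weights of $V$ have even degree. Then $n=10$ and $z\in\{0,2\}$. If some weight has degree two, there are exactly two pairs, and both are orbits. The splitting is therefore $10$, $6+4$ or $6+2+2$. Let $\alpha$ have degree $10$ or $6$. It is unpaired, since $z\le2$. By Lemma \ref{degrees}(4) its partner $\beta$ is not conjugate to it, and $\beta\ne\alpha$ because $\alpha$ has multiplicity one. So $\deg\alpha=6$, while $\beta$ and $\alpha+\beta$ have degree two or four. By Lemma \ref{degrees}(2), $\alpha$ is paired, a contradiction.
\end{proof}

\section{Proofs of main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{types}]
The negative assertions are Proposition \ref{restrictions}. The seven types in the second list are obtained by adding abelian factors to algebras of types $(3,3)$, $(4,2)$, $(4,4)$ and $(5,5)$. It remains to realize all other types without abelian factor, which we do by induction on $n$.

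Lemmas \ref{circulant} and \ref{trace} cover $n\le4$, all admissible types with $m\in\{2,3,\binom n2\}$, and the types $(5,5)$, $(6,3k)$, $(6,4)$ and $(9,4)$. Table \ref{seven-table} covers $n=7$. The other types with $n\le11$ are obtained from Lemma \ref{join} as shown below. The symbol $a\oplus b$ denotes direct sums of algebras with $a$ and $b$ generators and no abelian factor. The symbol $a*b$ denotes joins of arbitrary Anosov Lie algebras of step at most two with $a$ and $b$ generators.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
n&\text{values of }m\text{ and their source}\\ \hline
5&6,9\ \ (2*3)\\
6&8,10,14\ \ (2*4)\\
8&4,6,8,10,12\ \ (4\oplus4);\quad9,13\ \ (3\oplus5);\quad23,25\ \ (3*5);\\
 &14,15,16,18,20,21,22,24,26,27\ \ (2*6)\\
9&5,6\ \ (3\oplus6);\quad7,\dots,16\ \ (4\oplus5);\quad17,\dots,35\ \ (2*7)\\
10&4,\dots,7\ \ (4\oplus6);\quad8,\dots,24\ \ (3\oplus7);\quad25,\dots,44\ \ (3*7)\\
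11&5,6\ \ (3\oplus8);\quad7,\dots,27\ \ (4\oplus7);\quad28,\dots,54\ \ (2*9)
\end{array}
\]

Let $n\ge12$. For $m=4$, take the sum of algebras of types $(4,2)$ and $(n-4,2)$, or of types $(6,2)$ and $(9,2)$ when $n=15$. For $5\le m\le2n-3$, take the sum of $\g f_3$ and an algebra of type $(n-3,m-3)$. This is possible except for $(14,5)$ and $(14,7)$, where we take the sum of $\g h$ and an algebra of type $(10,m-2)$. For $2n-2\le m<\binom n2$, take the join of $\R^2$ with an algebra of type $(n-2,m-2n+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Proposition \ref{sporadic}, it remains to construct a family of every other type. We start from Proposition \ref{families}, which settles $n=6$ and $n=9$, and apply Lemma \ref{join}. Sums and joins with $\R^2$ give
\begin{equation}\label{step}
I_n\supset I_{n-2}\cup\bigl(2(n-2)+I_{n-2}\bigr).
\end{equation}
For $n=8$ this supplies the missing values $3,9,15,21$.

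Let $n=10$. The sums of families on six generators with $\R^4,\g h,\g k,\g f_4$ give $m=3$, $5\le m\le16$ and $m=18$. The corresponding joins give $m=27$, $29\le m\le40$ and $m=42$. Equation \eqref{step} gives $4,19,20,21,22,24,25,26,28$. The algebras $\g h\circ\g n''$, with $\g n''$ in a family of type $(6,3)$ or $(6,9)$, give $17$ and $23$. So $I_{10}$ contains all $m$ with $3\le m\le42$ other than $41$.

Let $n\ge11$. By induction, $I_{n-2}$ contains all $m$ with $5\le m\le\binom{n-2}2-6$. Since $\binom{n-2}2-6\ge2n$, Equation \eqref{step} shows that $I_n$ contains all $m$ with $5\le m\le\binom n2-7$. Adding abelian factors to families of types $(6,3)$ and $(8,4)$ gives $m=3,4$.

Joining with a free algebra $\g f_k$, $k\ge3$, does not change $\dim R$. Applied to families of types $(6,12)$, $(8,24)$ and $(6,9)$, it gives $\dim R=3,4,6$. Applied to a family of type $(9,31)$, it gives $\dim R=5$ when $n\ge12$. The one case left over is $(11,50)$, which is in Condition (4).
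\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=2$, Theorem \ref{finite} shows that the number of algebras is finite when $n\in\{3,4,5,7\}$. For all other $n$ it is infinite already in type $(n,3)$. For $r\ge3$, Proposition \ref{higher} leaves only $(n,r)=(3,3)$ and $(3,4)$. In the first case there are two algebras (\cite{Pa}). The two new lists are given by Theorems \ref{seven} and \ref{cubic}.
\end{proof}

\begin{thebibliography}{MW15}

\bibitem[AS70]{AS} L. Auslander and J. Scheuneman, {\em On certain automorphisms of nilpotent Lie groups}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 9--15.

\bibitem[BH62]{BH} A. Borel and Harish-Chandra, {\em Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[Dan78]{Da} S. G. Dani, {\em Nilmanifolds with Anosov automorphism}, J. London Math. Soc. 18 (1978), 553--559.

\bibitem[DM05]{DM} S. G. Dani and M. G. Mainkar, {\em Anosov automorphisms on compact nilmanifolds associated with graphs}, Trans. Amer. Math. Soc. 357 (2005), 2235--2251.

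\bibitem[Der16]{De} J. Der\'e, {\em A new method for constructing Anosov Lie algebras}, Trans. Amer. Math. Soc. 368 (2016), 1497--1516.

\bibitem[DW23]{DW} J. Der\'e and T. Witdouck, {\em A characterization of Anosov rational forms in nilpotent Lie algebras associated to graphs}, arXiv:2305.07409.

\bibitem[Isa70]{Is} I. M. Isaacs, {\em Degrees of sums in a separable field extension}, Proc. Amer. Math. Soc. 25 (1970), 638--641.

\bibitem[Lau03]{La} J. Lauret, {\em Examples of Anosov diffeomorphisms}, J. Algebra 262 (2003), 201--209.

\bibitem[LW09]{LW} J. Lauret and C. E. Will, {\em Nilmanifolds of dimension $\le8$ admitting Anosov diffeomorphisms}, Trans. Amer. Math. Soc. 361 (2009), 2377--2395.

\bibitem[Mai12]{Ma} M. G. Mainkar, {\em Anosov Lie algebras and algebraic units in number fields}, Monatsh. Math. 165 (2012), 79--90; arXiv:math/0606384.

\bibitem[MW07]{MW} M. G. Mainkar and C. E. Will, {\em Examples of Anosov Lie algebras}, Discrete Contin. Dyn. Syst. 18 (2007), 39--52.

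\bibitem[MW09]{MW10} M. G. Mainkar and C. E. Will, {\em Anosov automorphisms on nilmanifolds in dimensions 9 and 10}, arXiv:0901.3739.

\bibitem[MW15]{MW9} M. G. Mainkar and C. E. Will, {\em Characterization of 9-dimensional Anosov Lie algebras}, J. Lie Theory 25 (2015), 857--873.

\bibitem[Pay09]{Pa} T. L. Payne, {\em Anosov automorphisms of nilpotent Lie algebras}, J. Mod. Dyn. 3 (2009), 121--158; arXiv:0809.3131.

\bibitem[Ric82]{Ri} R. W. Richardson, {\em On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. 25 (1982), 1--28.

\bibitem[Tho91]{Th} R. C. Thompson, {\em Pencils of complex and real symmetric and skew matrices}, Linear Algebra Appl. 147 (1991), 323--371.

\end{thebibliography}

\end{document}
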